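\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Span}{\mathrm{span}_C}

\title{A Lax Equation for Variational Systems and its Application to the Abelianity Criterion of Aparicio-Monforte and Weil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y'=AY$ be a symplectic system of order four with a non-zero rational solution, and let $\g$ be the Lie algebra of its differential Galois group. Aparicio-Monforte and Weil characterized the abelianity of $\g$ by a list of limited integration problems and Risch equations. We give a short proof of their theorem. When $\g$ is abelian, one averaging argument produces a rational solution of the Lax equation $F'=[A,F]$, and the conditions in the list are read off from its three coordinates. The proof needs no classification of subalgebras, no explicit solution matrix and no computation of the Galois action.
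\end{abstract}

\section{Introduction}

This note concerns a question of differential Galois theory which comes from Hamiltonian mechanics. Let $k$ be a differential field of characteristic zero whose field of constants $C$ is algebraically closed. Given a linear system $[A]:\;Y'=AY$ over $k$, one would like to decide whether the Lie algebra $\g$ of its Galois group is abelian. For the variational equation of a Hamiltonian system, a negative answer is the obstruction to integrability found by Morales and Ramis \cite{Mo}.

For two degrees of freedom, Aparicio-Monforte and Weil settle the question in the main theorem of \cite[Section 4.3]{AW}. After reducing the normal variational equation, they show that $\g$ is abelian exactly when certain first order equations have rational solutions. These solutions then give a gauge transformation which brings $A$ into an abelian Lie algebra. Most of their work goes into the necessity of the conditions. They sort the relevant maximal abelian subalgebras into four families and determine the shape of a symplectic solution matrix in three cases. For each family, they then exponentiate a general element, compute its action on the entries of the solution matrix, and find the invariant combinations of these entries.

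We know of no shorter proof of this theorem in the literature. The later algorithms of \cite{ADW,DW} reduce much more general block-triangular systems and rest on the Kolchin--Kovacic reduction theorem. Duval and Maciejewski obtain a similar criterion for another family of systems of order four in \cite{DM1}, and a general criterion for iterated integrals in \cite[Theorem 3.1]{DM2}. Their arguments use the Ostrowski--Kolchin theorem and, in the second paper, the structure of commutative algebraic groups.

Our proof replaces all the steps above by one observation. If $U$ is a fundamental matrix and $X$ is a constant matrix commuting with $\g$, then $UXU^{-1}$ is an \emph{algebraic} solution of the Lax equation
\begin{equation}\label{lax}
F'=[A,F].
\end{equation}
The mean of its conjugates is therefore a rational solution. Written in coordinates, (\ref{lax}) gives the conditions of \cite{AW}.

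Equation (\ref{lax}) is a classical tool. Its rational solutions form the eigenring, which corresponds to the commutant of the Galois group \cite{Si,PS}, and Lemma \ref{mean} below is a variation on this fact. Following Katz \cite{Ka}, the same equation is used in \cite{BCDW} to compute $\g$ for absolutely irreducible systems. Closest in spirit is the work of Bl\'azquez-Sanz and Carrillo Torres \cite{BC}, who relate abelianity for symplectic systems of order four to quadratic first integrals. What we add is the derivation of the theorem of \cite{AW} from (\ref{lax}). The conditions and the reduction matrices are due to Aparicio-Monforte and Weil, and so is the method of checking sufficiency by a gauge transformation.

Section 2 collects standard facts and describes the systems under study. Section 3 constructs rational solutions of (\ref{lax}). Section 4 states and proves the criterion and gives an example. An appendix recalls the proof of the one textbook lemma that we use.

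\section{Background material}

\subsection{Galois groups and their Lie algebras}

We use the basic Picard--Vessiot theory of \cite[Chapter 1]{PS}. Let $K$ be a Picard--Vessiot field of $[A]$, with Galois group $G$, and let $U\in GL_n(K)$ be a fundamental matrix. The fixed field of $G$ is $k$. The map $\sigma\mapsto U^{-1}\sigma(U)$ identifies $G$ with an algebraic subgroup of $GL_n(C)$, whose identity component is $G^\circ$ and whose Lie algebra is $\g$. Changing $U$ conjugates $G$, so an inclusion $\g\subset\m$ always refers to a suitable $U$. For $P\in GL_n(k)$, the system with matrix
$$P[A]:=P^{-1}(AP-P')$$
has the fundamental matrix $P^{-1}U$ and the same Galois group.

If $\mathfrak v$ is a $C$-vector space of constant matrices, $\mathfrak v(k)$ denotes its span over $k$. The following lemma is \cite[Proposition 1.31(1)]{PS} together with its proof; see the Appendix.

\begin{lem}\label{upper}
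Let $H\subset GL_n(C)$ be a connected algebraic group with Lie algebra $\h$, and let $A\in\h(k)$. Then $[A]$ has a fundamental matrix $U\in H(K)$, and for this choice $\g\subset\h$.
\end{lem}

We also use two facts on algebraic groups in characteristic zero \cite[\S7]{Bo}. In a rational representation, a vector is fixed by a connected group if and only if it is killed by its Lie algebra. A Lie algebra of matrices which is spanned by Lie algebras of algebraic groups is the Lie algebra of a connected algebraic group. In particular, Lemma \ref{upper} applies to every Lie algebra spanned by nilpotent matrices and diagonal integer matrices.

\subsection{The variational equation and its normal part}\label{setting}

Write $E_{ij}$ for the elementary $4\times4$ matrices and put, as in \cite{AW},
\begin{gather*}
M_1=E_{12}-E_{43},\qquad M_2=E_{14}+E_{23},\qquad M_3=E_{13},\\
M_a=E_{24},\qquad M_m=E_{22}-E_{44}.
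\end{gather*}
The matrix $M_3$ commutes with all of these, and
\begin{equation}\label{rel}
\begin{gathered}
M_1^2=M_2^2=0,\qquad M_1M_2=-M_2M_1=M_3,\\
[M_a,M_1]=-M_2,\qquad [M_a,M_2]=0,\\
[M_m,M_1]=-M_1,\qquad [M_m,M_2]=M_2.
\end{gathered}
\end{equation}
The \emph{normal block} of a $4\times4$ matrix is its submatrix in rows and columns $2$ and $4$. Let $N$ be the normal block of $A$, and let $\g_N$ be the Lie algebra of the Galois group of $[N]$. The theorem of \cite{AW} is about the matrices
\begin{equation}\label{A}
A=aS+a_{12}M_1+a_{14}M_2+a_{13}M_3,\qquad a,a_{12},a_{14},a_{13}\in k,
\end{equation}
in the following three cases, where $\g_a$ and $\g_m$ are the Lie algebras of the additive and multiplicative subgroups of $SL(2,C)$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & Case 1 & Case 2 & Case 3\\ \hline
$\g_N$ & $\{0\}$ & $\g_a$ & $\g_m$\\ \hline
$S$ & $0$ & $M_a$ & $M_m$\\ \hline
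$a$ & $0$ & $a_{24}$ & $a_{22}$\\ \hline
\end{tabular}
\end{center}
These are the forms taken by a variational equation with abelian $\g_N$ once its normal part has been reduced. Our field $k$ is the field called $k^\circ$ in \cite{AW}; we make no further assumption on it.

Set $\n=\Span(M_1,M_2,M_3)$ and $\h=CS+\n$. By (\ref{rel}),
\begin{equation}\label{derived}
[\h,\h]\subset\n\qquad\text{and}\qquad[\n,\n]=CM_3.
\end{equation}
In the ordered basis $(e_1,e_2,e_4,e_3)$, the matrices $M_1,M_2,M_3,M_a$ are strictly upper triangular and $M_m$ is diagonal. Hence Lemma \ref{upper} applies to $\h$, and also to each algebra $\m$ in Theorem \ref{main} below.

Take $U\in H(K)$, where $H$ is the connected group with Lie algebra $\h$. In the same basis $A$ and $U$ are upper triangular, and the normal block is the central diagonal block. So the normal block of $U$ is a fundamental matrix of $[N]$, and the normal blocks of the elements of $\g$ make up $\g_N$. The normal block vanishes on $\n$. Therefore
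\begin{equation}\label{notn}
\g\subset\h,\qquad\text{and}\qquad \g\not\subset\n\ \text{ in Cases 2 and 3.}
\end{equation}

\section{Rational solutions of the Lax equation}

\begin{lem}\label{mean}
Let $H$, $\h$, $A$ and $U$ be as in Lemma \ref{upper}. If $X\in\h$ commutes with $\g$, then (\ref{lax}) has a solution $F\in X+[\h,\h](k)$.
\end{lem}

\begin{proof}
Put $F_0=UXU^{-1}$. Since $U'=AU$, we have $F_0'=[A,F_0]$. The connected group $H$ acts trivially on $\h/[\h,\h]$, because its Lie algebra does. As $U\in H(K)$, this gives $F_0\in X+[\h,\h](K)$.

If $\sigma\in G$ has matrix $g$, then $\sigma(F_0)=UgXg^{-1}U^{-1}$. Now $X$ commutes with $\g$, hence with $G^\circ$, so the $G$-orbit of $F_0$ is finite. Let $F$ be the mean of this orbit. Every member of the orbit solves (\ref{lax}) and lies in $X+[\h,\h](K)$, so the same is true of $F$. Finally $F$ is fixed by $G$, so its entries are in $k$.
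\end{proof}

\section{Abelianity of first variational equations}

\subsection{The criterion}

The theorem of \cite{AW} is the equivalence of (i) and (iii) below, together with the last assertion. Condition (ii) is the intermediate step. As in that theorem, $P$ is called a \emph{reduction matrix} when $P[A]\in\m(k)$ for an abelian Lie algebra $\m$ of constant matrices.

\begin{thm}\label{main}
Let $A$ be as in (\ref{A}). The following are equivalent.
\begin{enumerate}
\item[(i)] The Lie algebra $\g$ is abelian.
\item[(ii)] Equation (\ref{lax}) has a solution $F=S+u_1M_1+u_2M_2+u_3M_3$ with $u_1,u_2,u_3\in k$ and $F\notin kM_3$.
\item[(iii)] One of the conditions listed below for the relevant case is satisfied by some $y_i\in k$ and, where these constants occur, some $(\alpha_1,\alpha_2)\in C^2\setminus\{(0,0)\}$.
\end{enumerate}
\begin{description}
\item[1. Case $\g_N=\{0\}$.]\leavevmode
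 \begin{enumerate}
 \item[(a)] $y_1'=a_{12}$ and $y_2'=a_{14}$.\\
 Put $Z=y_1M_1+y_2M_2$ and $\m=\Span(M_3)$.
 \item[(b)] $y_1'=\alpha_2a_{12}-\alpha_1a_{14}$.\\
 Put $Z=y_1(\lambda M_1-\mu M_2)$, for any $\lambda,\mu\in C$ with $\lambda\alpha_2+\mu\alpha_1=1$, and $\m=\Span(\alpha_1M_1+\alpha_2M_2,\,M_3)$.
 \end{enumerate}
\item[2. Case $\g_N=\g_a$.]\leavevmode
 \begin{enumerate}
 \item[(a)] $y_1'=a_{12}$.\\
 Put $Z=y_1M_1$ and $\m=\Span(M_a,M_2,M_3)$.
 \item[(b)] $y_1'=a_{12}-\alpha_1a_{24}$ and $y_2'=a_{14}-a_{24}y_1-\alpha_2a_{24}$.\\
 Put $Z=y_1M_1+y_2M_2$ and $\m=\Span(M_a+\alpha_1M_1+\alpha_2M_2,\,M_3)$.
 \end{enumerate}
\item[3. Case $\g_N=\g_m$.] $y_1'=-a_{22}y_1+a_{12}$ and $y_2'=a_{22}y_2+a_{14}$.\\
 Put $Z=y_1M_1+y_2M_2$ and $\m=\Span(M_m,M_3)$.
\end{description}
Whenever one of these conditions holds, $P=\Id+Z$ is a reduction matrix, with $P[A]\in\m(k)$ and $\g\subset\m$.
\end{thm}

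\begin{proof}
\textbf{(i) $\Rightarrow$ (ii).} There is an $X\in S+\n$ which commutes with $\g$ and is not in $CM_3$. Indeed, in Cases 2 and 3 the abelian algebra $\g$ contains such an element, by (\ref{notn}). In Case 1 take any element of $\g$ outside $CM_3$, or $X=M_1$ if there is none. Lemma \ref{mean} gives a solution $F\in X+[\h,\h](k)$, which has the required form by (\ref{derived}).

\medskip\noindent
\textbf{(ii) $\Rightarrow$ (iii).} By (\ref{rel}), equation (\ref{lax}) reads
\begin{align}
u_1'M_1+u_2'M_2&=(au_1-a_{12})[S,M_1]+(au_2-a_{14})[S,M_2],\label{u12}\\
u_3'&=2(a_{12}u_2-a_{14}u_1).\label{u3}
\end{align}

\emph{Case 1.} By (\ref{u12}), $u_1$ and $u_2$ are constants. They are not both zero since $F\notin kM_3$. Thus (\ref{u3}) is condition 1(b), with $\alpha_i=u_i$ and $y_1=u_3/2$.

\emph{Case 2.} By (\ref{u12}), $\alpha_1:=u_1$ is a constant and $y_1:=u_2$ satisfies $y_1'=a_{12}-\alpha_1a_{24}$. If $\alpha_1=0$, this is condition 2(a). Otherwise (\ref{u3}) gives
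$$(y_1^2-u_3)'=2\alpha_1(a_{14}-a_{24}y_1),$$
so 2(b) holds with $y_2=(y_1^2-u_3)/(2\alpha_1)$ and $\alpha_2=0$.

\emph{Case 3.} Equation (\ref{u12}) says that $u_1'=-a_{22}u_1+a_{12}$ and $u_2'=a_{22}u_2-a_{14}$. This is condition 3, with $y_1=u_1$ and $y_2=-u_2$.

\medskip\noindent
\textbf{(iii) $\Rightarrow$ (i), and the last assertion.} In every case $Z\in kM_1+kM_2$. By (\ref{rel}) we have $Z^2=0$, so $P^{-1}=\Id-Z$ and
$$P[A]=A+[A,Z]-Z'+\tfrac12\bigl[[A,Z],Z\bigr]+ZZ'.$$
By (\ref{rel}) and (\ref{derived}), the last two terms lie in $kM_3$, and so does $[A-aS,Z]$. Hence
$$P[A]\equiv aS+a_{12}M_1+a_{14}M_2+a[S,Z]-Z'\pmod{kM_3}.$$
Under each of the five conditions, the right-hand side is as follows.
\begin{center}
\begin{tabular}{|c|l|}\hline
1(a) & $0$\\
1(b) & $(\mu a_{12}+\lambda a_{14})(\alpha_1M_1+\alpha_2M_2)$\\
2(a) & $a_{24}M_a+(a_{14}-a_{24}y_1)M_2$\\
2(b) & $a_{24}(M_a+\alpha_1M_1+\alpha_2M_2)$\\
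3 & $a_{22}M_m$\\ \hline
\end{tabular}
\end{center}
Since $M_3\in\m$, we obtain $P[A]\in\m(k)$, and Lemma \ref{upper} gives $\g\subset\m$. Each $\m$ is abelian, because $M_3$ is central in $\h$ and $[M_a,M_2]=0$.
\end{proof}

\begin{rem}
Our wording differs from the statement printed in \cite{AW} in three details.
\begin{enumerate}
\item In 1(b), the reduction matrix of \cite{AW} is the one with $\lambda=1/(2\alpha_2)$ and $\mu=1/(2\alpha_1)$. It is undefined when $\alpha_1\alpha_2=0$. Allowing other $\lambda,\mu$ covers that case as well.
\item In 1(b), the statement in \cite{AW} has $\alpha_2M_1+\alpha_1M_2$ in the definition of $\m$, whereas the proof there has $\alpha_1M_1+\alpha_2M_2$. The two inclusions $\g\subset\m$ are equivalent, because the two algebras are conjugate: $SL(2,C)$, placed in the normal block, fixes $M_3$ and is transitive on the non-zero elements of $\Span(M_1,M_2)$.
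\item In Case 3, \cite{AW} asks for a non-trivial solution. Every solution is non-zero unless $a_{12}=a_{14}=0$. In that event $\g$ is abelian and, since $\g_N\neq\{0\}$, the only solution in $k^2$ is zero. So the zero solution has to be admitted.
\end{enumerate}
\end{rem}

\subsection{A single test for the three cases}

Condition (ii) can be used directly: one looks for a rational solution of the triangular linear system (\ref{u12})--(\ref{u3}), with $(u_1,u_2)\neq(0,0)$ in Case 1.

\begin{exmp}
Let $k=C(x)$, $c\in C$ and $A=\frac1x(M_a+M_1)+\frac{c}{x-1}M_2$. Since $\log x$ is transcendental over $k$, we are in Case 2, and the system is
$$u_1'=0,\qquad u_2'=\frac{1-u_1}{x},\qquad u_3'=\frac{2u_2}{x}-\frac{2cu_1}{x-1}.$$
The derivative of a rational function has no residues. So the second equation forces $u_1=1$ and $u_2\in C$, and the third then forces $c=0$. For $c=0$, the matrix $F=M_a+M_1$ is a solution. Thus $\g$ is abelian if and only if $c=0$, although $\g_N$ is abelian for every $c$.
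\end{exmp}

\section{Conclusion}

The limited integration problems and Risch equations of \cite{AW} all express that the eigenring of $[A]$ contains an element of $S+\n(k)$ other than the obvious multiples of $M_3$. This has a mechanical meaning, in line with \cite{BC}. If $J$ is the matrix of the symplectic form, then ${}^tAJ+JA=0$, so a solution $F$ of (\ref{lax}) gives a quadratic first integral ${}^tYJFY$ of $[A]$. The matrix $M_3$ gives, up to sign, the square of the linear first integral $Y_3$. Abelianity of $\g$ provides a second quadratic integral over $k$, and the reduction matrix is built from its coefficients.

\section*{Appendix: Solution matrices in an algebraic group}

\begin{proof}[Proof of Lemma \ref{upper}, following \cite{PS}]
Let $T$ be an $n\times n$ matrix of indeterminates, and extend the derivation of $k$ to $R=k[T,1/\det T]$ by $T'=AT$. On $C[T,1/\det T]$, this derivation is a $k$-linear combination of the vector fields $T\mapsto MT$ with $M\in\h$, and these are tangent to $H$. The equations of $H$ therefore generate a proper differential ideal of $R$. Choose a maximal differential ideal containing it. The quotient of $R$ by the latter is a Picard--Vessiot ring of $[A]$, and the image $U$ of $T$ is a fundamental matrix lying in $H(K)$. For $\sigma\in G$, the constant matrix $U^{-1}\sigma(U)$ lies in $H(K)$, hence in $H$. Thus $G\subset H$ and $\g\subset\h$.
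\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW} A. Aparicio-Monforte, T. Dreyfus and J.-A. Weil, \emph{Liouville integrability: an effective Morales--Ramis--Sim\'o theorem}, arXiv:1505.02808.

\bibitem{AW} A. Aparicio-Monforte and J.-A. Weil, \emph{A reduced form for linear differential systems and its application to integrability of Hamiltonian systems}, arXiv:0912.3538.

\bibitem{BCDW} M. A. Barkatou, T. Cluzeau, L. Di Vizio and J.-A. Weil, \emph{Computing the Lie algebra of the differential Galois group of a linear differential system}, Proceedings of ISSAC 2016.

\bibitem{BC} D. Bl\'azquez-Sanz and S. A. Carrillo Torres, \emph{Group analysis of non-autonomous linear Hamiltonians through differential Galois theory}, arXiv:1003.0500.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{DW} T. Dreyfus and J.-A. Weil, \emph{Computing the Lie algebra of the differential Galois group: the reducible case}, arXiv:1904.07925.

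\bibitem{DM1} G. Duval and A. J. Maciejewski, \emph{Jordan obstruction to the integrability of Hamiltonian systems with homogeneous potentials}, arXiv:0902.0891.

\bibitem{DM2} G. Duval and A. J. Maciejewski, \emph{Integrability of Hamiltonian systems with homogeneous potentials of degrees $\pm2$. An application of higher order variational equations}, arXiv:1303.5550.

\bibitem{Ka} N. M. Katz, \emph{A conjecture in the arithmetic theory of differential equations}, Bull. Soc. Math. France 110 (1982), 203--239.

\bibitem{Mo} J. J. Morales-Ruiz, \emph{Differential Galois Theory and Non-Integrability of Hamiltonian Systems}, Birkh\"auser, 1999.

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Si} M. F. Singer, \emph{Testing reducibility of linear differential operators: a group theoretic perspective}, Appl. Algebra Engrg. Comm. Comput. 7 (1996), 77--104.

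\end{thebibliography}

\end{document}
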